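\documentclass[oneside,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ni}{\N\cup\{\infty\}}
\newcommand{\ol}{\overline}
\newcommand{\oD}{\overline{\D}}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Prescribing the failure of strong regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

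\begin{abstract}
For a point $x$ of a compact plane set $K$, let $\xi_K(x)$ be the least $m$ such that $\ol{J_x}\supset M_x^m$ in $R(K)$. Feinstein and Izzo showed that $\xi_K$ can take any finite value at one point while being $1$ elsewhere. We determine, up to homeomorphism, all functions $\xi_K$ with $K$ nowhere dense, and all finite-valued ones on classical Swiss cheeses. On sufficiently porous sets $\xi_K$ can be prescribed without a change of variable, and the best porosity exponent for values up to $m$ is $1+1/m$. Every measurable function with values in $\Ni$ can be prescribed almost everywhere. In particular, for each $m\geq2$ there is a Swiss cheese with $\ol{J_x}\supset M_x^m$ at every point and $\ol{J_x}\not\supset M_x^{m-1}$ at almost every point.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine where, and by how much, an algebra $R(K)$ can fail to be strongly regular. Here $K$ is a compact plane set, $R_0(K)$ is the algebra of rational functions having no poles on $K$, and $R(K)$ is its closure in the supremum norm $\|\cdot\|_K$. We begin with some definitions and history.

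For $x\in K$, let $M_x$ be the ideal of functions in $R(K)$ that are zero at $x$, and let $J_x$ be the ideal of those that are zero near $x$. With $\N=\{1,2,\dots\}$, put
\[
\xi_K(x)=\inf\{m\in\N:\ol{J_x}\supset M_x^m\}\in\Ni .
\]
This is the characteristic of $\{x\}$ in the sense of weak spectral synthesis \cite{Wa}. We set $\xi_K=1$ off $K$. The algebra $R(K)$ is \emph{strongly regular at $x$} if $\xi_K(x)=1$, and it is \emph{weakly strongly regular} if $\xi_K$ is finite everywhere. It is \emph{normal} if, given two disjoint closed subsets of $K$, some member of $R(K)$ is $0$ on the first and $1$ on the second.

We write $D(a,r)$ for the open disc with center $a$ and radius $r$, and $\D=D(0,1)$. A family of open discs is \emph{separated} if their closures are pairwise disjoint and lie in $\D$. A \emph{classical Swiss cheese} is a set with empty interior of the form $\oD\sm\bigcup_i D_i$, where $\{D_i\}$ is separated and has finite radius sum. Its \emph{peripheral circles} are $\partial\D$ and the $\partial D_i$. For such a set $K$ it is standard that $R(K)\ne C(K)$, and $K$ is homeomorphic to the Sierpi\'nski carpet \cite{Wh}.

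McKissick \cite{Mc} constructed the first nontrivial normal $R(K)$, and Izzo \cite{I1} the first nontrivial one with $\xi_K\equiv1$. Izzo also gave a normal example in which $\xi_K=\infty$ on a subset of $\partial\D$ of positive length \cite[Theorem~1.5]{I2}. Finite values greater than $1$ are tied to bounded point derivations. On a Swiss cheese these may exist nowhere (Wermer \cite{We}), at exactly one point (O'Farrell \cite{OF}), or almost everywhere (Browder; see \cite{We}). Settling a conjecture from \cite{I1}, Feinstein and Izzo \cite[Theorem~1.1]{FI} constructed, for each integer $m\ge2$, a Swiss cheese $K$ with $R(K)$ normal, $\xi_K(0)=m$, and $\xi_K=1$ elsewhere. They deduced that a finite-valued $\xi_K$ can be unbounded along a sequence of points.

We shall find all the possibilities, up to homeomorphism. Call a function $\nu$ from a closed plane set to $\Ni$ \emph{admissible} if $\{\nu>k\}$ is an $F_\sigma$ set for every $k\in\N$.

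\begin{theorem}\label{carpet}
Let $S$ be a classical Swiss cheese and let $\nu:S\to\N$ be a function. There is a homeomorphism $h$ of $S$ onto a classical Swiss cheese $K$ with $\xi_K\circ h=\nu$ if and only if $\nu$ is admissible and equals $1$ on the peripheral circles of $S$.
\end{theorem}

\begin{theorem}\label{plane}
For a function $\nu:\C\to\Ni$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\nu=\xi_K\circ h$ for some compact plane set $K$ with empty interior and some homeomorphism $h$ of $\C$.
\item[(b)] The same holds with $K$ a classical Swiss cheese and $R(K)$ normal.
\item[(c)] $\nu$ is admissible, and $\{\nu>1\}$ is bounded and nowhere dense.
\end{enumerate}
\end{theorem}

Often no homeomorphism is needed. For $p\ge1$, say that a compact set $X$ is \emph{$p$-porous} if there is $c>0$ such that every disc of radius $s\le1$ contains a disc of radius $cs^p$ that misses $X$. Say that $X$ is \emph{almost porous} if it is $p$-porous for all $p>1$. Segments, circles, and the standard Sierpi\'nski carpet are almost porous, and so are certain sets of positive area. The class of almost porous sets is closed under finite unions and passage to compact subsets.

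\begin{theorem}\label{porous}
Let $m\in\Ni$, and let $X\subset\D$ be a compact set that is $(1+\frac1m)$-porous, or almost porous if $m=\infty$. For every admissible $\nu\le m$ on $X$ there is a classical Swiss cheese $K\supset X$, with arbitrarily small radius sum, such that $R(K)$ is normal, $\xi_K=\nu$ on $X$, and $\xi_K=1$ off $X$.
\end{theorem}

The case $X=\{0\}$ gives the theorem of Feinstein and Izzo. The exponent $1+\frac1m$ is best possible, even for constant $\nu$.

\begin{theorem}\label{sharp}
Let $m\ge2$ be an integer and let $p>1+\frac1m$. There is a $p$-porous compact set $X\subset\D$ such that no compact set $K\supset X$ has $\xi_K\equiv m$ on $X$.
\end{theorem}

In particular, the homeomorphism cannot be omitted from Theorem~\ref{plane}. We do not attempt a metric description of all the functions $\xi_K$. However, every obstruction disappears if sets of area zero are ignored.

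\begin{theorem}\label{ae}
Let $\nu:\oD\to\Ni$ be Lebesgue measurable. There is a classical Swiss cheese $K$, with arbitrarily small radius sum, such that $R(K)$ is normal, $\xi_K\le\nu$ everywhere on $K$, and $\xi_K=\nu$ almost everywhere on $K$.
\end{theorem}

Taking $\nu$ constant gives the following.

\begin{corollary}\label{cor}
For each integer $m\ge2$ there is a classical Swiss cheese $K$, of area as close to $\pi$ as we wish, such that $\ol{J_x}\supset M_x^m$ for every $x\in K$ and $\ol{J_x}\not\supset M_x^{m-1}$ for almost every $x\in K$.
\end{corollary}

Here ``almost every'' cannot be improved to ``every'', by Lemma~\ref{necessary}(b).

Several ingredients come from earlier work. As in \cite{I1,FI}, we prove $\xi_K(x)\le k$ by putting some power of $M_x$ into $\ol{J_x}$ and, separately, destroying the bounded point derivation of order $k$. Lower bounds come from Browder's condition. Derivations are destroyed by lattices of discs, following Wermer \cite{We}. Members of $J_x$ are obtained as infinite products, following K\"orner \cite{Ko}, and the use of norm bounds for such products to treat all points at once is due to Izzo \cite{I1}. What must be added is a way to do these things with discs that avoid a given porous set and have almost no effect there on derivations of lower order. The square roots of Swiss cheeses introduced in \cite{FI} are not needed.

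Section~\ref{derivations} relates $\xi_K$ to point derivations. Section~\ref{perforating} contains the basic construction. Section~\ref{prelim} collects bookkeeping and topological lemmas, and the theorems above are proved in Section~\ref{proofs}.

\section{Point derivations and families of discs}\label{derivations}

For $x\in K$ and $k\in\N$, define $\delta_{x,k}(f)=f^{(k)}(x)/k!$ for $f\in R_0(K)$. Its norm $\|\delta_{x,k}\|$, possibly infinite, is taken with respect to $\|\cdot\|_K$. We use two facts from \cite[Remark~2.7, Corollary~2.8, Lemma~2.9]{FI}: the ideal $\ol{M_x^k}$ is the closed ideal generated by $(z-x)^k$, and $\delta_{x,k}$ is bounded if and only if $\ol{M_x^k}\ne\ol{M_x^{k+1}}$.

\begin{lemma}\label{xi}
Let $K$ be a compact plane set, $x\in K$, and $k\in\N$.
\begin{enumerate}
\item[(a)] $\xi_K(x)\le k$ if and only if $(z-x)^k\in\ol{J_x}$.
\item[(b)] If $\delta_{x,k}$ is bounded, then $\xi_K(x)>k$.
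\item[(c)] If $\delta_{x,k}$ is unbounded and $\xi_K(x)<\infty$, then $\xi_K(x)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the first fact. If $f\in J_x$, then $f/(z-x)^{k+1}$ belongs to $R(K)$ by the localization theorem \cite[Theorem~26.1]{St}. Hence $\xi_K(x)\le k$ implies $\ol{M_x^k}\subset\ol{J_x}\subset\ol{M_x^{k+1}}$, which proves (b). In (c) we have $\ol{M_x^k}=\ol{M_x^{k+1}}$, so by induction $\ol{M_x^k}=\ol{M_x^n}$ for all $n\ge k$. For large $n$ this ideal lies in $\ol{J_x}$.
\end{proof}

\begin{lemma}\label{necessary}
Let $K$ be a compact plane set.
\begin{enumerate}
\item[(a)] The function $\xi_K$ is admissible.
\item[(b)] If $x\in K$ is on the boundary of an open disc that misses $K$, then $\xi_K(x)$ is $1$ or $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A member of $J_x$ belongs to $J_y$ for all $y\in K$ near $x$. So the sets $\{x\in K:\dist((z-x)^k,J_x)<1/n\}$, $n\in\N$, are open in $K$. Their intersection is $\{x\in K:\xi_K(x)\le k\}$.

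(b) Let $a$ tend to $x$ along a radius of the disc. The function $f=|x-a|/(z-a)$ has $\|f\|_K=1$ and $|f'(x)|=1/|x-a|$. Now apply Lemma~\ref{xi}(c).
\end{proof}

Families of discs will be countable, and repeated discs are counted with multiplicity. For such a family $\cH$, an integer $l\geq0$, and $x\in\C$, put
\[
|\cH|=\sum_{D(a,r)\in\cH}r,\qquad
B_l(\cH,x)=\sum_{D(a,r)\in\cH}\frac{r}{(|x-a|+r)^{l+1}} .
\]
These are variants of the Browder sums of \cite{FI}. They are continuous in $x$ when $\cH$ is finite. H\"older's inequality gives
\begin{equation}\label{holder}
B_l(\cH,x)\le|\cH|^{1-\theta}B_k(\cH,x)^{\theta},\qquad 0\le l<k,\quad\theta=\frac{l+1}{k+1}.
\end{equation}
Browder's criterion (see \cite{We} and \cite[Lemma~2.1]{FI}) takes the following form.

\begin{lemma}\label{browder}
Let $\cD$ be a separated family and $K=\oD\sm\bigcup\cD$. Let $x\in\D$ lie in the closure of no member of $\cD$. If $B_k(\cD,x)<\infty$, then $\delta_{x,k}$ is bounded.
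\end{lemma}

\begin{proof}
Since $|x-a|+r\le2$ for $D(a,r)\in\cD$, the ratios $r/(|x-a|+r)$ tend to $0$. Hence $|x-a|+r\le C(|x-a|-r)$ with $C$ independent of the disc. The poles in $\oD$ of a function $f\in R_0(K)$ lie in finitely many of the discs, and Cauchy's formula gives
\[
|\delta_{x,k}(f)|\le\bigl((1-|x|)^{-k-1}+C^{k+1}B_k(\cD,x)\bigr)\|f\|_K.\qedhere
\]
\end{proof}

Say that a set $K$ \emph{accommodates} $\cH$ if for every $D(a,r)\in\cH$ there is a point $a'$ with $|a'-a|\le2r$ and $D(a',r)\cap K=\emptyset$. This property passes to subsets of $K$. The freedom to move the discs lets us obtain classical Swiss cheeses by a Vitali selection.

\begin{lemma}\label{select}
If $|\cH|<\infty$, then $\cH$ has a separated subfamily $\cH'$ such that $\oD\sm\bigcup\cH'$ accommodates $\cH$.
\end{lemma}

\begin{proof}
Go through the discs in order of nonincreasing radius. Keep a disc if its closure lies in $\D$ and misses the closures of the discs already kept. If $D(a,r)$ is not kept, its closure meets either $\C\sm\D$ or the closure of a kept disc of radius at least $r$. A translation of length at most $2r$ then moves it into $\C\sm\oD$ or into that disc.
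\end{proof}

\begin{lemma}\label{lower}
Suppose that $\cH$ is finite, that $B_0(\cH,\cdot)\le2$ on $\C$, and that the compact set $K$ accommodates $\cH$. Then $\|\delta_{x,k}\|\ge2^{-k-4}B_k(\cH,x)$ for all $x\in K$ and $k\in\N$.
\end{lemma}

\begin{proof}
For $z\in K$ and $D(a,r)\in\cH$ we have $|z-a'|\ge r$, and so
\[
\tfrac14(|z-a|+r)\le|z-a'|\le2(|z-a|+r).
\]
Let $f=\sum\omega r/(z-a')$, with one term and one unimodular constant $\omega$ for each disc. Then $\|f\|_K\le8$. For suitable constants, $|\delta_{x,k}(f)|=\sum r|x-a'|^{-k-1}\ge2^{-k-1}B_k(\cH,x)$.
\end{proof}

\section{Perforating the complement of a porous set}\label{perforating}

This section is devoted to the following result.

\begin{proposition}\label{step}
Let $k\in\N$, let $X$ be a $(1+\frac1k)$-porous compact set, let $Q\subset\oD$ be compact, and let $0<\eta<1$. There is a family $\cH$ of discs with these properties.
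\begin{enumerate}
\item[(a)] The closures of the discs miss $X$ and lie in the $\eta$-neighborhood of $Q$, and $|\cH|<\eta$.
\item[(b)] $B_l(\cH,x)<\eta$ for $x\in X$ and $0\le l<k$.
\item[(c)] $B_l(\cH,x)<\infty$ for all $x\in\C$ and all $l$, and the closure of $\bigcup_{D\in\cH}\partial D$ is almost porous.
\item[(d)] If a compact set $K\subset\oD$ accommodates $\cH$ and $x\in K\cap Q$, then $\|\delta_{x,k}\|>1/\eta$.
\item[(e)] For the same $K$ and $x$, $\dist\bigl((z-x)^{2k+3},J_x\bigr)<\eta$ in $R(K)$.
\end{enumerate}
\end{proposition}

Fix $k,X,Q,\eta$ as above and put $p=1+\frac1k\le2$. In this section $C$ denotes constants depending at most on $k$ and $X$. By \eqref{holder}, once (a) holds it suffices to check (b) for $l=k-1$.

For $0<s\le1$, tile the plane by half-open squares of side $s$ centered at the points $\lambda\in s(\Z+i\Z)$. By porosity, there are a constant $c>0$, independent of $s$ and $\lambda$, and points $a_\lambda$ (depending also on $s$) such that
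\[
\ol D(a_\lambda,2cs^p)\subset D(\lambda,s/8)\sm X .
\]
For $Z\subset\ol D(0,2)$ and $0<r\le cs^p$, the \emph{array} $\cA(Z,s,r)$ consists of the discs $D(a_\lambda,r)$ for those $\lambda$ whose square meets $Z$. Note that
\begin{equation}\label{near}
|\zeta-a_\lambda|+2r<s\quad\text{for $\zeta$ in the square of $\lambda$.}
\end{equation}
An array has at most $Cs^{-2}$ centers, and they are at least $3s/4$ apart. Given $x\in\C$, let $\sum'$ denote summation over the centers with one nearest to $x$ omitted. The remaining centers satisfy
\begin{equation}\label{lattice}
|x-a_\lambda|\ge3s/8,\qquad {\sum}'|x-a_\lambda|^{-1}\le Cs^{-2}.
\end{equation}
The second bound follows on integrating $|x-\zeta|^{-1}$ over the disjoint discs $D(a_\lambda,s/4)\subset D(0,4)$.

\begin{lemma}\label{kill}
There is a finite family $\cF$ satisfying {\rm(a)}, {\rm(b)}, and {\rm(d)}.
\end{lemma}

\begin{proof}
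Let $M=2^{k+4}/\eta$. By Lemma~\ref{lower}, (d) will hold if $B_0(\cF,\cdot)\le2$ on $\C$ and $B_k(\cF,\cdot)>M$ on $Q$.

Consider an array $\cA=\cA(Z,s,\ep s^{k+1})$ with $0<\ep\le c$. For $x\in X$, \eqref{lattice} gives
\[
B_{k-1}(\cA,x)\le\ep s^{k+1}\bigl((2cs^p)^{-k}+(3s/8)^{1-k}Cs^{-2}\bigr).
\]
Since $pk=k+1$, the powers of $s$ cancel. Using \eqref{lattice} also for $B_0$, we obtain
\begin{equation}\label{array}
|\cA|\le C\ep s^{k-1},\quad B_0(\cA,\cdot)\le1+C\ep\ \text{on }\C,\quad B_{k-1}(\cA,\cdot)\le C\ep\ \text{on }X.
\end{equation}
Fix $\ep$ so that $C\ep<\eta/2$ in \eqref{array}.

If $k=1$, let $Z$ be the closed $\eta/2$-neighborhood of $Q$. By \eqref{near}, for $x\in Q$,
\[
B_1(\cA,x)\ge\ep\int_{D(x,\eta/2)}\frac{dA(\zeta)}{(|x-\zeta|+s)^2},
\]
where $dA$ is area measure. This exceeds $M$ for small $s<\eta/2$, and we take $\cF=\cA$.

If $k\ge2$, we superpose several arrays, adding discs only where $B_k$ is still small. By \eqref{near},
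\begin{equation}\label{gain}
B_k(\cA,\cdot)\ge\ep\quad\text{on }Z.
\end{equation}
Fix an integer $N>M/\ep$. By \eqref{holder}, there is $0<\sigma<\eta$ such that
\begin{equation}\label{sigma}
|\cG|\le\sigma,\ B_k(\cG,x)\le2M+1\quad\Longrightarrow\quad B_l(\cG,x)<\eta/2\ \text{ for }0\le l<k.
\end{equation}
Start with $\cF_0$ empty. Given $\cF_{i-1}$, put
\[
Z_i=\{x\in Q:B_k(\cF_{i-1},x)\le M\},\quad W_i=\{x\in\C:B_k(\cF_{i-1},x)\ge2M\}.
\]
These are disjoint compact sets. Let $\cA_i=\cA(Z_i,s_i,\ep s_i^{k+1})$. As $k\ge2$, we have $|\cA_i|\to0$ when $s_i\to0$. So we can choose $s_i<\eta$ such that $|\cA_i|<2^{-i}\sigma$ and $B_k(\cA_i,\cdot)<2^{-i}$ on $W_i$. Set $\cF_i=\cF_{i-1}\cup\cA_i$, and finally $\cF=\cF_N$. Then (a) holds.

If $x\in Q$ and $B_k(\cF,x)\le M$, then $x\in Z_i$ for all $i\le N$, and \eqref{gain} gives $B_k(\cF,x)\ge N\ep>M$, a contradiction. Thus $B_k(\cF,\cdot)>M$ on $Q$.

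Now let $x\in\C$, and let $i\le N$ be the largest index with $x\notin W_i$; it exists because $W_1$ is empty. The arrays before $\cA_i$ contribute less than $2M$ to $B_k(\cF,x)$, and those after it less than $1$. So \eqref{sigma} applies to the union of all the arrays other than $\cA_i$. Applying \eqref{array} to $\cA_i$, we get $B_0(\cF,x)<1+\eta<2$, and $B_{k-1}(\cF,x)<\eta$ if $x\in X$.
\end{proof}

\begin{lemma}\label{cutoff}
There is a family $\cC$ satisfying {\rm(a)}, {\rm(b)}, {\rm(c)}, and {\rm(e)}.
\end{lemma}

\begin{proof}
Let $q=2k+3$, $u\in Q$, and $0<\rho<\frac12$. For $n\ge n_0$, where $n_0\ge2$ is an absolute constant fixed below, put
\[
w_n=2^{-n}\rho,\qquad s_n=w_n/n^4,\qquad r_n=\rho^q/n!\,.
\]
Let $A_n=\{\rho+w_n<|z-u|<\rho+2w_n\}$ and $Z_n=\{\rho+\frac43w_n\le|z-u|\le\rho+\frac53w_n\}$. If $\rho$ is small, then $r_n\le cs_n^2\le cs_n^p$ for all $n$, and we may define
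\[
\cC_u=\bigcup_{n\ge n_0}\cA(Z_n,s_n,r_n).
\]
The $n$th array has at most $C4^nn^8$ discs, and their closures lie in $A_n\subset D(u,2\rho)$. Hence $|\cC_u|\le C\rho^q$, and for $x\in X$,
\[
B_{k-1}(\cC_u,x)\le C\sum_n4^nn^8\,r_ns_n^{-2k}\le C\rho^{q-2k}=C\rho^3.
\]
Cover $Q$ by at most $C\rho^{-2}$ discs $D(u,\rho)$ with $u\in Q$, and let $\cC$ be the union of the corresponding $\cC_u$. Then (a) and (b) hold for small $\rho$.

It suffices to prove (c) for a single $\cC_u$. Any given point $x$, whether or not it lies on the circle $T=\partial D(u,\rho)$, satisfies $\dist(x,A_n)\ge w_n$ for all large $n$. The factor $1/n!$ therefore makes every $B_l(\cC_u,x)$ finite. The closure $\Gamma$ of the union of the boundary circles consists of those circles and $T$. A disc of small radius $d$ contains a disc $D(y,d/2)$ that misses $T$. Then $D(y,d/4)$ meets at most three of the $A_n$. For these, $w_n>d/8$, and so $s_n\ge s:=(d/8)(\log_2(8/d))^{-4}$. The disc $D(y,s/4)$ meets at most one boundary circle from each of these arrays. Any disc contains a disc one third as large that misses a given circle. Hence $D(y,s/4)$ contains a disc of radius $s/108$ that misses $\Gamma$. So $\Gamma$ is almost porous.

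For (e), let $K\subset\oD$ accommodate $\cC_u$. Take a smooth function $\phi_n$ that is $0$ on the bounded component of $\C\sm Z_n$, is $1$ on the unbounded component, and has $|\bar\partial\phi_n|\le C/w_n$. For $\zeta\in Z_n$ in the square of $\lambda$, let $b_n(\zeta)=a_\lambda'$ be the displaced center of the corresponding disc of the $n$th array. Then $|b_n(\zeta)-\zeta|<s_n$ by \eqref{near}, and $\dist(b_n(\zeta),K)\ge r_n$. We discretize the Cauchy--Green formula for $\phi_n$:
\[
\phi_n(z)=1+\frac1\pi\int_{Z_n}\frac{\bar\partial\phi_n(\zeta)}{z-\zeta}\,dA(\zeta),\qquad
g_n(z):=1+\frac1\pi\int_{Z_n}\frac{\bar\partial\phi_n(\zeta)}{z-b_n(\zeta)}\,dA(\zeta).
\]
Since $b_n$ takes finitely many values, $g_n\in R_0(K)$. Its poles lie in $A_n$, and $g_n(\infty)=1$. If $z\notin A_n$ and $\zeta\in Z_n$, then $|z-\zeta|\ge w_n/3$ and $|z-b_n(\zeta)|\ge|z-\zeta|/2$. Thus
\begin{equation}\label{approx}
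|g_n(z)-\phi_n(z)|\le\frac{Cs_n}{w_n}\int_{Z_n}\frac{dA(\zeta)}{|z-\zeta|^2}\le\frac{C}{n^4}\Bigl(1+\log\frac{\rho}{w_n}\Bigr)\le\frac1{n^2}
\end{equation}
for $z\notin A_n$. The constants here are absolute, and $n_0$ is chosen to make the last inequality hold. Also, with $\tau=\rho^{1-q}$,
\[
\|g_n\|_K\le1+C\rho/r_n\le C\tau\,n!\,.
\]

Let $f_N=\prod_{n=n_0}^Ng_n$, so that $f_N-f_{N-1}=f_{N-1}(g_N-1)$ for $N>n_0$. If $|z-u|\ge\rho+2w_N$, then $|g_N(z)-1|\le N^{-2}$ by \eqref{approx}. Otherwise $|g_n(z)|\le n^{-2}$ for all $n_0\le n<N$, whence $|f_{N-1}(z)|\le C/((N-1)!)^2$. Consequently
\[
\|f_N-f_{N-1}\|_K\le N^{-2}\|f_{N-1}\|_K+C\tau N/(N-1)!\,.
\]
Since $\sum N^{-2}$ and $\sum N/(N-1)!$ converge, it follows first that $\|f_N\|_K\le C\tau$ for all $N$, and then that $f_N$ converges in $R(K)$ to some $f$ with $\|f\|_K\le C\tau$. By \eqref{approx}, $f=0$ on $K\cap D(u,\rho)$. On $\{|z-u|\ge2\rho\}$ each $f_N$ is holomorphic and bounded by $\prod(1+n^{-2})$, and $f_N(\infty)=1$. By Schwarz's lemma, $|1-f(z)|\le C\rho/|z-u|$ at the points of $K$ in that region.

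Let $x\in K\cap D(u,\rho)$. Then $(z-x)^qf\in J_x$. For $z\in K$ with $|z-u|\le2\rho$ we have $|z-x|^q|1-f(z)|\le(3\rho)^qC\tau\le C\rho$. For the other $z\in K$ the same bound $C\rho$ holds, because $|z-x|\le\frac32|z-u|$ and $|z-x|\le2$. So $\dist((z-x)^q,J_x)\le C\rho$, and (e) holds for small $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Apply Lemmas~\ref{kill} and~\ref{cutoff} with $\eta/2$ in place of $\eta$, and take $\cH=\cF\cup\cC$. Property (c) is automatic for the finite family $\cF$.
\end{proof}

We record a consequence of (a). If $L$ is a compact set disjoint from $Q$ and $t\in\N$, then for all sufficiently small $\eta$,
\begin{equation}\label{far}
B_l(\cH,\cdot)\le2^{-t}\quad\text{on $L$, for }0\le l\le t.
\end{equation}

\section{Some auxiliary results}\label{prelim}

The first two lemmas organize the repeated use of Proposition~\ref{step}.

\begin{lemma}\label{schedule}
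Let $S$ be a compact plane set, $m\in\Ni$, and $\nu\le m$ an admissible function on $S$. There are integers $1\le k_t\le m$ and pairs of disjoint, possibly empty, compact sets $Q_t,L_t\subset S$, for $t\in\N$, such that:
\begin{enumerate}
\item[(a)] if $\nu(x)=k<\infty$, then $k_t=k$ and $x\in Q_t$ for infinitely many $t$;
\item[(b)] if $l\in\N$ and $\nu(x)>l$, then for each large $t$ either $k_t>l$ or $x\in L_t$;
\item[(c)] for each integer $1\le k\le m$ there is $t$ with $k_t=k$ and $Q_t=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each integer $1\le k\le m$ write $\{\nu>k\}$ as an increasing union of compact sets $E_{k,j}$, $j\in\N$, with $E_{k,1}=\emptyset$. On $S$ put $d_{k,j}=\min\{1,\dist(\cdot,E_{k,j})\}$, interpreted as $1$ when $E_{k,j}$ is empty. Enumerate the triples $(k,j,i)$ with $i,j\in\N$. If $(k,j,i)$ is the $t$th triple, set $k_t=k$ and
\[
Q_t=\{2^{-i}\le d_{k,j}\le2^{1-i}\},\qquad L_t=S\sm\{2^{-1-i}<d_{k,j}<2^{2-i}\}.
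\]
If $\nu(x)=k$, then $d_{k,j}(x)>0$ for every $j$, which gives (a). If $\nu(x)>k$, then $d_{k,j}(x)=0$ for all large $j$, so $x\notin L_t$ for only finitely many $t$ with $k_t=k$. This gives (b). For (c) take $i=j=1$.
\end{proof}

\begin{lemma}\label{verify}
In the setting of Lemma~\ref{schedule}, let $F_1\subset F_2\subset\cdots$ be subsets of $S$ covering $\{\nu>1\}$, and let $h:S\to\oD$ be a map. Let $\cE_t$, $t\in\N$, be families of discs whose sums $B_l(\cE_t,\cdot)$ are all finite everywhere. Let $\cD$ be a separated subfamily of $\bigcup_t\cE_t$, and let $K=\oD\sm\bigcup\cD$. Suppose that whenever $t\in\N$ and $y=h(x)\in K$:
\begin{enumerate}
\item[(A)] if $x\in Q_t$, then $\|\delta_{y,k_t}\|>2^t$ and $\dist((z-y)^{2k_t+3},J_y)<2^{-t}$;
\item[(B)] if $x\in F_t$ and $l\le t$, and if $k_t>l$ or $x\in L_t$, then $B_l(\cE_t,y)\le2^{1-t}$.
\end{enumerate}
Then $\xi_K(y)\le\nu(x)$ whenever $y=h(x)\in K$. Equality holds if $y$ lies neither on $\partial\D$ nor on the boundary of a member of $\cD$.
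\end{lemma}

\begin{proof}
If $\nu(x)=k<\infty$, then (A) and Lemma~\ref{schedule}(a) show that $\delta_{y,k}$ is unbounded and $(z-y)^{2k+3}\in\ol{J_y}$. So $\xi_K(y)\le k$ by Lemma~\ref{xi}. If $1\le l<\nu(x)$, then (B) and Lemma~\ref{schedule}(b) give $B_l(\cD,y)\le\sum_tB_l(\cE_t,y)<\infty$. When $y$ is on none of the circles, Lemmas~\ref{browder} and~\ref{xi}(b) yield $\xi_K(y)>l$.
\end{proof}

We also need two classical results of plane topology. A \emph{carpet family} in a bounded Jordan domain $V$ is a sequence of Jordan domains whose closures are pairwise disjoint and lie in $V$, whose diameters tend to $0$, and whose union is dense in $V$.

\begin{theorem}[Whyburn]\label{whyburn}
Given carpet families in $V$ and $V'$, every homeomorphism $\partial V\to\partial V'$ extends to a homeomorphism $\ol V\to\ol{V'}$ that carries the members of the first family onto the members of the second.
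\end{theorem}

The extension to the residual sets is given by \cite[Theorem~3 and its proof]{Wh}. It is continued over each member of the family by the Schoenflies theorem. We also recall that the peripheral circles of a classical Swiss cheese are exactly its nonseparating simple closed curves, so homeomorphisms preserve them.

\begin{theorem}[Moore]\label{moore}
Let $\{P_i\}$ be a carpet family. Every neighborhood of $\ol{P_i}$ contains the closure of a Jordan domain that contains $\ol{P_i}$ and whose boundary misses all the $\ol{P_j}$.
\end{theorem}

Indeed, by \cite{Mo}, collapsing each $\ol{P_j}$ to a point turns the plane into a plane. Take the preimage of a small disc about the $i$th point whose boundary avoids the countably many others.

Two elementary remarks will be used without comment. Every bounded open set contains closed discs that are pairwise disjoint and have dense union in it. Also, suppose a homeomorphism is altered on each of a sequence of disjoint Jordan domains with diameters tending to $0$, each time by a homeomorphism of the closure with the same boundary values and image. Then the result is again a homeomorphism. (All the domains to which we apply this lie in $\D$.)

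\begin{lemma}\label{porosify}
Let $\Omega\subset\D$ be open, let $N\subset\oD$ be compact and nowhere dense, and suppose that $(N\sm\Omega)\cup\partial\Omega$ is almost porous. Then there is a homeomorphism $g$ of $\C$, equal to the identity off $\Omega$, such that $g(N)$ is almost porous.
\end{lemma}

\begin{proof}
Decompose $\Omega$ into closed Whitney squares $T$, with disjoint interiors and $\dist(T,\partial\Omega)\le4\diam T$. In the interior of each $T$ choose a carpet family of discs that miss $N$. Theorem~\ref{whyburn} gives a homeomorphism of $T$, fixing $\partial T$ pointwise, that carries $N\cap T$ into the standard Sierpi\'nski carpet built on $T$. These maps define $g$.

Consider a disc $D(a,s)$ that misses $(N\sm\Omega)\cup\partial\Omega$. If it misses $\Omega$, it misses $g(N)$. Otherwise it lies in $\Omega$, and a Whitney square $T$ containing $a$ has diameter at least $s/5$. Then $D(a,s)$ contains a triadic subsquare of $T$ of diameter at least $s/5$, and the open central square of one third the side misses $g(N)$. In either case $D(a,s)$ contains a disc of radius $s/50$ that misses $g(N)$. The lemma follows.
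\end{proof}

\section{Proofs of the theorems}\label{proofs}

Theorems~\ref{porous} and~\ref{ae} both come from the next proposition.

\begin{proposition}\label{general}
Let $m\in\Ni$, and let $X_1\subset X_2\subset\cdots$ be compact subsets of $\D$, each satisfying the porosity hypothesis of Theorem~\ref{porous}. Let $\nu\le m$ be admissible on $\oD$, with $\{\nu>1\}\subset\bigcup_tX_t$, and let $0<\ep<1$. Then there is a classical Swiss cheese $K\supset X_1$, with radius sum less than $\ep$ and peripheral circles missing $X_1$, such that $R(K)$ is normal and $\xi_K\le\nu$ on $K$, with equality off the peripheral circles.
\end{proposition}

\begin{proof}
Take $(k_t,Q_t,L_t)$ from Lemma~\ref{schedule} with $S=\oD$. Since $k_t\le m$, the set $X_t$ is $(1+1/k_t)$-porous. Let $\cH_t$ be given by Proposition~\ref{step} for $k_t,X_t,Q_t,\eta_t$, where
\[
\eta_t<\min\{2^{-t}\ep,\ k_t^{-2k_t-3}\}
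\]
is so small that \eqref{far} holds with $L=L_t$. Apply Lemma~\ref{select} to $\bigcup_t\cH_t$ to get a separated family $\cD$, and put $K=\oD\sm\bigcup\cD$. Then $|\cD|<\ep$, and the closed discs miss $X_1$. As $K$ accommodates every $\cH_t$, Lemma~\ref{verify} applies with $h$ the identity, $F_t=X_t$, and $\cE_t=\cH_t$. This gives the assertions about $\xi_K$.

Let $x\ne y$ be points of $K$. We claim that some $f\in J_x$ has $f(y)\ne0$. If $m<\infty$, this holds because $(z-x)^m\in\ol{J_x}$. If $m=\infty$, choose $k>1/|x-y|$. By Lemma~\ref{schedule}(c) there is $f\in J_x$ with $\|(z-x)^{2k+3}-f\|_K<k^{-2k-3}$, and then $f(y)\ne0$. By compactness, a finite product of such functions vanishes on any given closed subset of $K\sm\{y\}$ but not at $y$. So $R(K)$ is regular on its maximal ideal space $K$, hence normal \cite[Theorem~27.2]{St}. By the identity theorem $K$ has empty interior.
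\end{proof}

\begin{proof}[Proof of Theorem~\ref{porous}]
Extend $\nu$ by $1$ to $\oD$, and apply Proposition~\ref{general} with $X_t=X$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ae}]
Let $X_t$ be obtained from $\ol D(0,1-2^{-t})$ by removing the discs $D(\lambda,2^{-n}/n)$ for all $n\ge t$ and $\lambda\in2^{-n}(\Z+i\Z)$. These sets increase and are almost porous. The discs with a given $n$ cover area $O(n^{-2})$ in $\D$, so $\bigcup X_t$ has full measure in $\D$. For $2\le j\le\infty$ choose an $F_\sigma$ set $G_j\subset\{\nu=j\}\cap\bigcup X_t$ of full measure in $\{\nu=j\}$. Let $\nu'=j$ on $G_j$ and $\nu'=1$ elsewhere. Then $\nu'$ is admissible, $\nu'\le\nu$, and $\nu'=\nu$ almost everywhere. Apply Proposition~\ref{general} to $\nu'$ with $m=\infty$, noting that the peripheral circles have area zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Clearly (b) implies (a), and (a) implies (c) by Lemma~\ref{necessary}(a). Assume (c), and let $N$ be the closure of $\{\nu>1\}$. After a dilation, $N\subset\D$. Lemma~\ref{porosify} with $\Omega=\D$ gives a homeomorphism $h$ of $\C$ for which $h(N)\subset\D$ is almost porous. Theorem~\ref{porous}, applied to $\nu\circ h^{-1}$ on $h(N)$, gives (b).
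\end{proof}

In Theorem~\ref{carpet} the set $\{\nu>1\}$ may be dense in $S$, and then the homeomorphism and the discs have to be constructed together.

\begin{proof}[Proof of Theorem~\ref{carpet}]
Necessity follows from Lemma~\ref{necessary} and the topological invariance of peripheral circles. For sufficiency write $S=\oD\sm\bigcup P_i$, where the $P_i$ are the deleted discs. Write $\{\nu>1\}$ as the union of compact sets $\emptyset=F_0\subset F_1\subset\cdots$. These miss every $\ol{P_i}$. Take $(k_t,Q_t,L_t)$ from Lemma~\ref{schedule} with $m=\infty$.

Call $(h,Y)$ a \emph{position} if $h$ is a homeomorphism of $\oD$, $Y$ is a compact set with $\partial\D\subset Y\subset\oD$, and
\begin{enumerate}
\item[(i)] each $\ol{P_i}$ either misses $Y$ or lies in $Y$, and in the latter case $h(P_i)$ is a disc;
\item[(ii)] $h(Y\cap S)$ is almost porous.
\end{enumerate}
Starting from $(h_0,Y_0)=(\mathrm{id},\partial\D)$, we construct positions $(h_t,Y_t)$ with $Y_t\supset Y_{t-1}\cup F_t$ and $h_t=h_{t-1}$ on $Y_{t-1}$. At stage $t$, fix $0<\ep_t<1/t$ so that the closed $\ep_t$-neighborhoods $Q_t^+$ and $L_t^+$ of $Q_t$ and $L_t$ in $\oD$ are disjoint. The stage has three steps.

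\emph{Step 1.} Only finitely many $P_i\not\subset Y_{t-1}$ have diameter at least $\ep_t$. Surround them by slightly larger, pairwise disjoint closed discs that miss $Y_{t-1}$. By the Schoenflies theorem we can alter $h_{t-1}$ inside the larger discs so that each of these $P_i$ goes onto a disc, centered at a chosen point of $h_{t-1}(P_i)$, of radius as small as we like. Call the new map $h'$ and the family of image discs $\cG_t$. Choose the radii so that
\begin{equation}\label{G}
|\cG_t|\le2^{-t},\qquad B_l(\cG_t,\cdot)\le2^{-t}\ \text{ on $h_{t-1}(Y_{t-1})$ for }l\le t.
\end{equation}
Adjoin these $\ol{P_i}$ to $Y_{t-1}$ to form $Y'$. Then $(h',Y')$ is a position.

\emph{Step 2.} Let $\Omega=\D\sm h'(Y')$ and $N=h'(S)$. Since $Y'\sm S$ is open, $(N\sm\Omega)\cup\partial\Omega\subset h'(Y'\cap S)$. Let $g$ be given by Lemma~\ref{porosify}, and put $h''=g\circ h'$. Then $h''=h'$ on $Y'$, and $h''(S)$ is almost porous.

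Next we cover the sets $\ol{P_i}\not\subset Y'$ by Jordan domains $V_1,V_2,\dots$, called the \emph{cells} of stage $t$. To choose $V_j$, take the first such $\ol{P_i}$ not yet covered and apply Theorem~\ref{moore}. We require that $\partial V_j$ miss the closures of all the deleted discs, that $\diam V_j<\min\{\ep_t,2\diam P_i\}$, and that $\ol{V_j}$ miss $Y'\cup F_t$ and the closures of the earlier cells. This is possible because $\ol{P_i}$ itself misses the latter sets. The $P_i$ lying in a cell form a carpet family in it. Put
\[
Y''=\oD\sm\bigcup_jV_j\supset Y'\cup F_t,\qquad X_t=h''(Y''\cap S).
\]
The set $X_t$ is almost porous.

\emph{Step 3.} Let $\cH_t$ be given by Proposition~\ref{step} for $k_t$, $X_t$, $h''(Q_t^+)$, and a number $\eta_t\le2^{-t}$ so small that \eqref{far} holds with $L=h''(L_t^+)$. Let $\cH_t'$ be the subfamily given by Lemma~\ref{select}. The closure of a member of $\cH'_t$ is a connected subset of $\D\sm X_t$. It therefore lies either in some $h''(P_i)$ with $P_i\subset Y'$, or in some $h''(V_j)$. Let $\cH_t''$ consist of the discs of the second kind. Let $Z$ be the union of the closure of $\bigcup\cH_t''$ with the part in $\oD$ of a grid of horizontal and vertical lines of mesh $1/t$.

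In each open set $h''(V_j)\sm Z$ choose auxiliary discs, with pairwise disjoint closures contained in that set and with union dense in it. Together with the members of $\cH_t''$ in $h''(V_j)$, they form a carpet family in $h''(V_j)$. By Theorem~\ref{whyburn} we can alter $h''$ in each cell, keeping its boundary values, so that the $P_i$ in the cell go onto the members of this family. Call the result $h_t$, and put $Y_t=Y''\cup h_t^{-1}(Z)$.

Condition (i) holds because the closed auxiliary discs miss $Z$, while the closed discs of $\cH_t''$ lie in $Z$. The set $h_t(Y_t\cap S)$ is contained in the union of $X_t$, finitely many segments, and the closure of $\bigcup_{D\in\cH_t}\partial D$. So (ii) holds by Proposition~\ref{step}(c). This completes stage $t$.

Let $V$ be a cell of stage $t\ge2$. It misses $Y_{t-1}$, so $h_t(V)$ misses the grid of stage $t-1$ and has diameter at most $\sqrt2/(t-1)$. For $s\ge t$ we have $h_s=h_t$ off the cells of stage $t$. Also $h_s(V)=h_t(V)$, both being the inside of the same Jordan curve. Hence
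\[
|h_s-h_t|\le\sqrt2/(t-1),\qquad|h_s^{-1}-h_t^{-1}|\le1/t .
\]
So $h_t$ converges uniformly to a homeomorphism $h$ of $\oD$. It agrees with $h_t$ on $Y_t$, and it maps each cell $V$ of stage $t$ onto $h_t(V)$.

Let $K=h(S)$ and $\cE_t=\cG_t\cup\cH_t$. Each $P_i$ enters $Y_t$ at some stage, in Step~1 or Step~3, and then $h(P_i)\in\cE_t$. As $\sum|\cE_t|<\infty$, the set $K$ is a classical Swiss cheese. Every disc of $\cH_t'$ lies in some $h(P_i)$, so $K$ accommodates $\cH_t$. The cells of stage $t$ have diameter less than $\ep_t$, so for the map $h''$ of that stage,
\[
h(Q_t)\subset h''(Q_t^+),\qquad h(L_t)\subset h''(L_t^+).
\]
Moreover $h(F_{t-1})\subset X_t\cap h_{t-1}(Y_{t-1})$. Proposition~\ref{step}, \eqref{far}, and \eqref{G} now give the hypotheses of Lemma~\ref{verify}, with $F_{t-1}$ in place of $F_t$. Thus $\xi_K\circ h\le\nu$ on $S$, with equality off the peripheral circles. On those circles $\nu=1$, so equality holds there too.
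\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The problem is invariant under maps $z\mapsto az+b$, so we may work in $[0,1]^2$. For each closed triadic square $T\subset[0,1]^2$ of side $3^{-n}$, $n\ge0$, let the \emph{hole} $H(T)$ be the concentric open square of side $\ell_n=3^{-\lceil pn\rceil-2}$. Let $X$ be $[0,1]^2$ with all the holes removed. Clearly $X$ is $p$-porous.

Each hole is the interior of a triadic square, and two such interiors are nested or disjoint. Suppose that the closures of $H(T_0)$ and $H(T_1)$ meet. Then $T_0$ and $T_1$ are nested, say $T_1\subset T_0$, and $H(T_0)$ meets the interior of $T_1$. Either $H(T_0)$ contains that interior, or it lies in $T_1$, in which case $T_0$ and $T_1$ are concentric. In both cases $H(T_1)\subset H(T_0)$. So distinct maximal holes have disjoint closures, and their boundaries lie in $X$.

Suppose that $K\supset X$ and $\xi_K\equiv m$ on $X$. By Lemma~\ref{xi}(c), $\delta_{y,m-1}$ is bounded for every $y\in X$. Its norm is lower semicontinuous in $y$. By Baire's theorem there are $A<\infty$, a point $y_0\in X$, and a neighborhood $U$ of $y_0$ such that $\|\delta_{y,m-1}\|\le A$ for $y\in X\cap U$.

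The triadic squares of a given small side that contain $y_0$ all lie in $U$. At least one of them has interior contained in no hole. For otherwise their interiors would all lie in a single maximal hole, which would then contain $y_0$. Let $T$ be one of the four corner squares in the triadic subdivision of this square. Then every hole that meets $T$ has the form $H(T')$ with $T'\subset T$. In particular $\partial T\subset X$.

Let $x$ be a vertex of the central square in the triadic subdivision of $T$. If $T'\subset T$ has side $3^{-n}$ and center $b$, then
\[
|x-b|\ge3^{-n}\sqrt2/6\qquad\text{and}\qquad\ol{H(T')}\subset\ol D(b,|x-b|/3).
\]
Since $m+1>2$, summing over the centers of the squares $T'\subset T$ of side $3^{-n}$ gives
\begin{equation}\label{centers}
\sum_b|x-b|^{-m-1}\le C3^{n(m+1)}.
\end{equation}

Let $f\in R_0(K)$ with $\|f\|_K\le1$, and put $g=f^{(m-1)}/(m-1)!$. Then $|g|\le A$ on $X\cap T$. The poles of $f$ in $T$ lie in finitely many maximal holes $H$. Summing over these,
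\[
2\pi i\,g'(x)=\int_{\partial T}\frac{g(z)\,dz}{(z-x)^2}-\sum_H\int_{\partial H}\frac{g(z)\,dz}{(z-x)^2}.
\]
Integrating by parts $m-1$ times shows that $\int_{\partial H}gP\,dz=0$ for every polynomial $P$ of degree at most $m-2$. If $H$ has center $b$ and side $\ell_n$, we may therefore subtract from $(z-x)^{-2}$ its Taylor polynomial of degree $m-2$ at $b$. The remainder is at most $C\ell_n^{m-1}|x-b|^{-m-1}$ on $\partial H$. By \eqref{centers},
\[
|g'(x)|\le C+C\sum_n\ell_n^m3^{n(m+1)}\le C+C\sum_n3^{n(m+1-pm)},
\]
with $C$ independent of $f$. The series converges because $pm>m+1$. As $g'(x)=m\,\delta_{x,m}(f)$, the functional $\delta_{x,m}$ is bounded. Since $x\in X$, Lemma~\ref{xi}(b) contradicts $\xi_K(x)=m$.
\end{proof}

\end{document}
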